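\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rex}[thm]{Running Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bim}{\mathbb{B}\mathsf{im}(\C)}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\bxt}{\boxtimes}
\newcommand{\tor}{\nrightarrow}
\newcommand{\co}{\colon}

\begin{document}

\title[A direct construction of commuting tensor products]{A direct construction of the commuting tensor products of monads and bimodules}
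\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambino, Garner and Vasilakopoulou proved that the monads in a suitable oplax monoidal double category form a symmetric monoidal closed category under a commuting tensor product, and that this product extends to a symmetric oplax monoidal structure on the double category of bimodules. We give a short proof of both theorems. It treats a commuting multimorphism as one multiplicative cell, and builds the internal homs of monads and of bimodules together, as one builds functor categories. The argument uses fewer hypotheses, and also shows that the double category of bimodules is closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context, aims and motivation}
A homomorphism out of a product of monoids $A\times B$ has two descriptions. It is a pair of homomorphisms, out of $A$ and out of $B$, whose images commute. It is also a single function $\phi$ of two variables such that
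\[
\phi(\alpha'\alpha,\beta'\beta)=\phi(\alpha',\beta')\,\phi(\alpha,\beta),\qquad \phi(e,e)=e .
\]
The first description underlies the Boardman--Vogt tensor product of operads and symmetric multicategories~\cite{BV,EM}, which Dwyer and Hess extended to operad bimodules~\cite{DH}. It also underlies the theory of commutativity in duoidal categories of Garner and L\'opez Franco~\cite{GLF}. Gambino, Garner and Vasilakopoulou~\cite{GGV} brought these developments together by constructing commuting tensor products of monads and bimodules in a double category. Our aim is to show that their theorems have a much shorter proof if one starts from the second description.

\subsection*{Main results}
Let $\C$ be a symmetric normal oplax monoidal closed double category satisfying the assumptions of~\cite{GGV}, which are listed in Section~\ref{sec:assumptions}. Theorem~\ref{thm:monads} states that the commuting tensor product makes the category of monads in $\C$ symmetric monoidal closed. Theorem~\ref{thm:bimodules} states that it makes the double category $\Bim$ of monads and bimodules symmetric oplax monoidal. These are the two main results of~\cite{GGV}, namely its Theorems~4.3.6 and~5.4.2. We obtain slightly more: coproducts of monads are not needed, and the structure on $\Bim$ is closed. No result of~\cite{GGV} is used in the proofs.

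\subsection*{Technical aspects}
The argument in~\cite{GGV} first constructs a non-commuting tensor product and its internal hom. It then studies how commutativity behaves under transposition and composition, in order to cut out the commuting hom as a submonad. For bimodules, it obtains associativity and the interchange cells by computing with free bimodules and passing to coequalisers. Three observations let us omit all of these steps.

First, cells with several inputs can be composed horizontally, so they can be multiplied like elements of a monoid. Commutativity is then part of the single equation displayed above, and needs no separate treatment. Secondly, the usual description of functors and natural transformations can be written in this notation. It gives the internal homs of monads and of bimodules at once, and the associativity of both tensor products follows. Thirdly, an oplax monoidal structure amounts to an extension of horizontal composition to cells with several inputs. For bimodules this extension is given by one formula, which accounts for the interchange cells and all their axioms.

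Several ingredients are due to others. From~\cite{GGV} we keep the strategy of deducing representability from closedness, the use of tabulators to build the object of monad maps, and the coequaliser that presents the tensor product of bimodules. That strategy rests on Hermida's work~\cite{Her}, and Weber~\cite[\S3]{Web} used it to derive Kock's results on commutative monads~\cite{Kock}. The comparison of the two descriptions of a multimorphism is a form of the bifunctor lemma~\cite[\S III.4]{EK}; see~\cite{GLF} for related arguments in duoidal categories. The third observation is known for duoidal categories, see~\cite[\S2.1]{GLF} and~\cite{LFV}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:multimaps} describes commuting multimorphisms as single cells. Sections~\ref{sec:monads} and~\ref{sec:bimodules} prove the two theorems. Section~\ref{sec:applications} comments on their applications.

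\section{Monads and bimodules in double categories}\label{sec:prelim}

\subsection{Multicategories}\label{sec:multicats}
All multicategories and multifunctors are symmetric. We write $\vec x$ for a finite list, possibly empty, and apply operations to lists entrywise. Substitution is written $f(g_1,\dots,g_n)$ or $f(\vec g)$.

An arrow $u\co\vec x\to m$ of a multicategory $\M$ is \emph{universal} if substituting it gives bijections $\M(m,\vec z;y)\to\M(\vec x,\vec z;y)$ for all $\vec z$ and $y$. It is \emph{pre-universal} if this holds for empty $\vec z$. We call $\M$ \emph{closed} if for all $y,z$ there is an arrow $\ev\co[y,z],y\to z$ for which $\kappa\mapsto\ev(\kappa,1)$ gives bijections $\M(\vec x;[y,z])\to\M(\vec x,y;z)$. In a closed multicategory every pre-universal arrow is universal, since the entries of $\vec z$ can be moved into the codomain one at a time.

We regard a symmetric monoidal category as a multicategory whose arrows $\vec x\to y$ are the maps $x_1\otimes\dots\otimes x_n\to y$. We use two standard facts, due to Hermida~\cite{Her} and stated in the symmetric case in~\cite[\S3.3]{Web}.
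\begin{enumerate}[(H1)]
\item A multicategory with a chosen universal arrow out of every list comes, up to isomorphism, from a symmetric monoidal category. The unit and tensor product are the codomains of the chosen nullary and binary arrows.
\item Between symmetric monoidal categories, multifunctors are the same as lax symmetric monoidal functors, and multinatural transformations are the same as monoidal ones. A multifunctor preserving the chosen nullary and binary arrows is strict monoidal.
\end{enumerate}

\subsection{Oplax monoidal double categories}
A (pseudo) double category $\C$ has a category $\C_0$ of objects and vertical maps, a category $\C_1$ of horizontal maps $x\co A\tor B$ and cells, and functors $\s,\tg\co\C_1\to\C_0$. We write $\circ$ and $\id$ for horizontal composition and identities, and suppress their associativity and unit constraints. The \emph{boundary} of a cell $\theta$ is $(\s\theta,\tg\theta)$, and $\theta$ is \emph{globular} if this consists of identities. The horizontal maps $A\tor B$ and globular cells form a category $\C[A,B]$.

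A \emph{symmetric oplax monoidal structure}~\cite{GGV24,GGV} consists of oplax double functors $\bxt\co\C\times\C\to\C$ and $I\co\mathbf 1\to\C$, with invertible vertical transformations for associativity, the two unit laws and symmetry, satisfying the axioms of a symmetric monoidal category. Thus $\C_0$ and $\C_1$ are symmetric monoidal, $\s$ and $\tg$ are strict symmetric monoidal, and there are natural globular cells
\begin{align*}
\xi&\co(y_1\circ x_1)\bxt(y_2\circ x_2)\to(y_1\bxt y_2)\circ(x_1\bxt x_2), & \delta&\co I_1\to I_1\circ I_1,\\
\upsilon&\co\id_A\bxt\id_B\to\id_{A\bxt B}, & \iota&\co I_1\to\id_{I},
\end{align*}
where $I$ and $I_1$ are the units of $\C_0$ and $\C_1$. We call the arrows of the multicategory $\C_1$ \emph{multicells}. The boundary of a multicell is a pair of arrows of the multicategory $\C_0$.

\begin{lem}\label{lem:oplax}
Suppose that $\C_0$ and $\C_1$ are symmetric monoidal and that $\s,\tg$ are strict symmetric monoidal. Completing these data to a symmetric oplax monoidal structure is the same as extending $\circ\co\C_1\times_{\C_0}\C_1\to\C_1$ and $\id\co\C_0\to\C_1$ to multifunctors, with the usual sources and targets, so that the associativity and unit constraints of $\C$ are multinatural.
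\end{lem}

\begin{proof}
The pairs $(\xi,\delta)$ and $(\upsilon,\iota)$ have the form of lax monoidal constraints for $\circ$ and $\id$, and their globularity is the condition on sources and targets. Each of the four vertical transformations satisfies one axiom for composites and one for identities. These eight axioms are precisely those making $\circ$ and $\id$ lax symmetric monoidal. Each of the oplax double functors $\bxt$ and $I$ satisfies one axiom for each of the three constraints of $\C$. These six axioms are precisely those making the constraints monoidal transformations. Now apply (H2).
\end{proof}

So multicells with $\tg\theta=\s\theta'$ have a horizontal composite $\theta'\circ\theta$. This operation is associative and unital, commutes with permutations of the inputs, and satisfies
\begin{equation}\label{eq:interchange}
(\theta'\circ\theta)(\vec\alpha'\circ\vec\alpha)=\theta'(\vec\alpha')\circ\theta(\vec\alpha),\qquad \id_f(\id_{\vec g})=\id_{f(\vec g)} .
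\end{equation}

The structure is \emph{closed} if $\C_0$ and $\C_1$ have internal homs $\langle-,-\rangle$ which, together with their evaluation maps, are strictly preserved by $\s$ and $\tg$. It is \emph{normal} if $\upsilon,\iota,\delta$ are invertible, and $\xi$ is invertible whenever $x_1,y_1$ or $x_2,y_2$ are identities.

\subsection{Monads and bimodules}
We treat monads and bimodules together, as cases of B\'enabou's polyads~\cite{Ben}. Throughout, $J$ is one of the two posets $\{0\}$ and $\{0<1\}$.

\begin{defi}
A \emph{$J$-monad} $a$ consists of objects $A_i$ for $i\in J$, horizontal maps $a_{ji}\co A_i\tor A_j$ for $i\le j$, and globular cells $\mu\co a_{kj}\circ a_{ji}\to a_{ki}$ and $\eta\co\id_{A_i}\to a_{ii}$ satisfying the associativity and unit laws.
\end{defi}

For $J=\{0\}$ this is a monad. For $J=\{0<1\}$ it is a pair of monads with a bimodule $a_{10}\co a_{00}\tor a_{11}$. We write $\Mnd(\C)$ for the category of monads and monad maps, $\Mnd_A(\C)$ for the category of monoids in $\C[A,A]$, and $\Delta_A$ for the monad $\id_A$.

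Under Assumption (VIII) below, monads and bimodules form a double category $\Bim$ with $\Bim_0=\Mnd(\C)$; see~\cite[\S11]{Shu}, where only reflexive coequalisers are needed. The composite of $p\co a\tor b$ and $q\co b\tor c$ is the coequaliser
\begin{equation}\label{eq:composite}
q\circ b\circ p\rightrightarrows q\circ p\xrightarrow{\ \pr\ }q\bullet p
\end{equation}
with the actions induced by the outer ones. The identity on a monad $a$ is $a$ itself. The unit constraints are induced by the actions, and the associativity constraint by that of $\C$.

\begin{rex}
In the double category of sets, functions and matrices of sets, monads are small categories, monad maps are functors, and bimodules are profunctors. The tensor product $\bxt$ is the cartesian product. We use this example only for orientation.
\end{rex}

\subsection{Overview of assumptions}\label{sec:assumptions}
From now on $\C$ is a symmetric normal oplax monoidal closed double category. The further assumptions of~\cite{GGV}, with the numbering used there, are as follows.
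\begin{enumerate}[(I)]
\item The functor $(\s,\tg)\co\C_1\to\C_0\times\C_0$ is a fibration.
\item Each $\Mnd_A(\C)$ has finite coproducts.
\item $\C_0$ has equalisers.
\item The functor $\id\co\C_0\to\C_1$ has a right adjoint $T$ (that is, $\C$ has $1$-tabulators).
\item Each forgetful functor $\Mnd_A(\C)\to\C[A,A]$ has a left adjoint.
\item Each $\Mnd_A(\C)$ has coequalisers.
\item Each $\C[A,B]$ has equalisers.
\item Each $\C[A,B]$ has reflexive coequalisers, preserved by horizontal composition on either side.
\end{enumerate}
We assume (I) and (III)--(VII) throughout, and (VIII) in Section~\ref{sec:bimodules}. We never use (II).

By (I), the functor $(\s,\tg)$ is also an opfibration~\cite[Theorem~4.1]{Shu}. So cells $x\to z$ with boundary $(f,g)$ correspond to globular cells from $x$ to the \emph{restriction} $(f,g)^*z$, and also to globular cells $(f,g)_!x\to z$. Consequently, coequalisers and equalisers in $\C[A,B]$ are also coequalisers and equalisers in $\C_1$.

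\section{Commuting multimorphisms}\label{sec:multimaps}

\subsection{Elements}
An \emph{element} of a $J$-monad $c$ is a multicell $\gamma$ with codomain some $c_{ji}$; we write $\gamma\in c_{ji}$. For $\gamma\in c_{ji}$ and $\gamma'\in c_{kj}$ with $\tg\gamma=\s\gamma'$, and for $f\co\vec A\to C_i$, put
\[
\gamma'\cdot\gamma=\mu(\gamma'\circ\gamma)\in c_{ki},\qquad e_f=\eta(\id_f)\in c_{ii}.
\]
We write $e$ for $e_f$ when $f$ is determined by the context. This product is associative and has the $e_f$ as units. By~\eqref{eq:interchange}, it commutes with substitution:
\begin{equation}\label{eq:subst}
(\gamma'\cdot\gamma)(\vec\alpha'\circ\vec\alpha)=\gamma'(\vec\alpha')\cdot\gamma(\vec\alpha),\qquad e_f(\id_{\vec g})=e_{f(\vec g)} .
\end{equation}

We write equations using variables that range over elements, as in $\phi(\alpha'\cdot\alpha)=\phi(\alpha')\cdot\phi(\alpha)$. By~\eqref{eq:subst}, every instance follows by substitution from the one in which the variables are identity cells, here $\phi(\mu)=\mu(\phi\circ\phi)$. Once the indices in $J$ are fixed, such an equation is therefore a single equality of multicells. In proving it, we may take the variables to be globular cells.

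\subsection{The multicategories of monads and of bimodules}

\begin{defi}
A \emph{multimap} $\phi\co a^1,\dots,a^n\to c$ of $J$-monads consists of arrows $f_i\co\vec A_i\to C_i$ of $\C_0$ and multicells $\phi_{ji}\co\vec a_{ji}\to c_{ji}$ with boundary $(f_i,f_j)$ such that, omitting indices,
\begin{equation}\label{eq:multimap}
\phi(\vec\alpha'\cdot\vec\alpha)=\phi(\vec\alpha')\cdot\phi(\vec\alpha),\qquad\phi(\vec e)=e .
\end{equation}
\end{defi}

These equations hold for identities and are preserved by substitution and permutation. So we obtain a multicategory $\M_J$, which we call $\M_0$ in the case of monads and $\M_1$ in the case of bimodules. Their unary arrows are those of $\Bim_0$ and $\Bim_1$. Taking the $00$ and $11$ components gives multifunctors $\s,\tg\co\M_1\to\M_0$.

Explicitly, for bimodules $p^l\co a^l\tor b^l$ and $r\co c\tor d$, a multimap $\vec p\to r$ consists of monad multimaps $\phi\co\vec a\to c$ and $\psi\co\vec b\to d$, and a multicell $\theta\co\vec p\to r$ with the corresponding boundary, satisfying one equation for each action. These two equations together are equivalent to
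\begin{equation}\label{eq:equivariance}
\theta(\vec\beta\cdot\vec\pi\cdot\vec\alpha)=\psi(\vec\beta)\cdot\theta(\vec\pi)\cdot\phi(\vec\alpha),
\end{equation}
from which they are recovered by taking $\vec\alpha=\vec e$ or $\vec\beta=\vec e$. We say that the multimap lies \emph{over} $(\phi,\psi)$. Likewise, a monad multimap lies over its arrow $f_0$.

\subsection{Comparison with commuting families}\label{sec:comparison}
We now check that multimaps are the commuting multimorphisms of~\cite{GGV}. A monad multimorphism in the sense of~\cite[\S3.1]{GGV} is an arrow $f\co\vec A\to C$ with, for each $l$, a monad map
\[
\phi_l\co\id_{A^1}\bxt\dots\bxt a^l\bxt\dots\bxt\id_{A^n}\to c
\]
over $f$. The monad structure of the domain is built from that of $a^l$ and the inverses of $\xi$ and $\upsilon$. After clearing these inverses, the axioms say that $\phi_l$ is a multimap $\Delta_{A^1},\dots,a^l,\dots,\Delta_{A^n}\to c$.

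The multimorphism is \emph{commuting}~\cite[\S4.1]{GGV} if
\[
\phi_l\cdot\phi_m=\phi_m\cdot\phi_l\qquad(l\ne m).
\]
Indeed, for $n=2$ the two sides are the two paths around the commutativity hexagon of~\cite{GGV}, whose maps $\sigma$ and $\tau$ are the instances of $\xi$ implicit in our products. For larger $n$, the hexagon is imposed after grouping the inputs into two blocks, which by~\eqref{eq:subst} gives the same equation.

For a globular element $\alpha$ of $a^l$, write $\phi_l(\alpha)$ for $\phi_l(1,\dots,\alpha,\dots,1)$. A commuting bimodule multimorphism~\cite[\S5.1]{GGV} consists of commuting families $(\phi_l)$ and $(\psi_l)$ and a multicell $\theta$ such that, for each $l$,
\begin{equation}\label{eq:separate}
\theta(\pi_1,\dots,\beta_l\cdot\pi_l\cdot\alpha_l,\dots,\pi_n)=\psi_l(\beta_l)\cdot\theta(\vec\pi)\cdot\phi_l(\alpha_l).
\end{equation}

\begin{prop}\label{prop:comparison}
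For both monads and bimodules, multimaps correspond bijectively to commuting multimorphisms, naturally in the codomain. The correspondence is given by
\begin{equation}\label{eq:components}
\phi_l(\alpha)=\phi(e,\dots,\alpha,\dots,e),\qquad\phi(\vec\alpha)=\phi_1(\alpha_1)\cdots\phi_n(\alpha_n),
\end{equation}
where an empty product means $e_f$, and it leaves $\theta$ unchanged.
\end{prop}

\begin{proof}
Let $\phi$ be a monad multimap. Each $\phi_l$ is a multimap, since the units $\Delta_{A^m}\to a^m$ are monad maps. A list $\vec\alpha$ is the product, in any order, of the lists $(e,\dots,\alpha_l,\dots,e)$. So~\eqref{eq:multimap} gives the second formula in~\eqref{eq:components}, and shows that the $\phi_l$ commute.

Conversely, given a commuting family, define $\phi$ by the second formula. The first formula and $\phi(\vec e)=e$ hold because each $\phi_l$ preserves units. Moreover,
\[
\phi(\vec\alpha'\cdot\vec\alpha)=\phi_1(\alpha_1')\cdot\phi_1(\alpha_1)\cdots\phi_n(\alpha_n')\cdot\phi_n(\alpha_n)=\phi(\vec\alpha')\cdot\phi(\vec\alpha),
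\]
where the last step only exchanges adjacent factors with different indices.

For bimodules, \eqref{eq:separate} is the case of~\eqref{eq:equivariance} in which the other $\alpha$'s and $\beta$'s are units. Applying~\eqref{eq:separate} for each $l$ in turn, and reordering the commuting factors, gives back~\eqref{eq:equivariance}. Naturality is clear from the formulas.
\end{proof}

The \emph{commuting tensor product} of~\cite{GGV} is the object that classifies commuting multimorphisms. By the proposition, it is the codomain of a pre-universal multimap.

\section{The commuting tensor product of monads}\label{sec:monads}

We first show that $\M_J$ is closed, for both choices of $J$. It will then suffice to find pre-universal multimaps.

\subsection{Functors and transformations}
Fix $J$-monads $b$ and $c$. Here $\beta,\beta',\beta''$ are globular elements of $b$. For a multicell $\theta\co\vec x,b_{ji}\to c_{ji}$, we abbreviate $\theta(1,\dots,1,\beta)$ to $\theta(\beta)$.

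\begin{defi}\leavevmode
\begin{enumerate}[(i)]
\item A \emph{functor} of type $i$ with parameters $\vec A$ is a multicell $F\co\id_{\vec A},b_{ii}\to c_{ii}$ such that
\begin{equation}\label{eq:functor}
\s F=\tg F,\qquad F(\beta'\cdot\beta)=F(\beta')\cdot F(\beta),\qquad F(e)=e .
\end{equation}
\item Let $F$ and $G$ be functors of types $i\le j$ with parameters $\vec A$ and $\vec A'$. A \emph{transformation} $\theta\co F\Rightarrow G$ with parameters $\vec x\co\vec A\tor\vec A'$ is a multicell $\theta\co\vec x,b_{ji}\to c_{ji}$ with boundary $(\s F,\s G)$ such that
\begin{equation}\label{eq:transformation}
\theta(\beta'\cdot\beta)=G(\beta')\cdot\theta(\beta)\quad(\beta'\in b_{jj}),\qquad
\theta(\beta'\cdot\beta)=\theta(\beta')\cdot F(\beta)\quad(\beta\in b_{ii}).
\end{equation}
We count $F$ and $G$ as part of the data of $\theta$.
\end{enumerate}
\end{defi}

Every functor $F$ is a transformation $F\Rightarrow F$. We can substitute in the parameters: arrows $\vec g$ of $\C_0$ send $F$ to $F(\id_{\vec g},1)$, and multicells $\vec\kappa$ send $\theta$ to $\theta(\vec\kappa,1)$, with $\s\vec\kappa$ and $\tg\vec\kappa$ acting on $F$ and $G$. By~\eqref{eq:subst}, both sides of each equation in~\eqref{eq:functor} and~\eqref{eq:transformation} commute with these substitutions.

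\begin{rex}
For categories $b,c$ and no parameters, these are ordinary functors and natural transformations. The arrow $\theta(\beta)$ is the diagonal of the naturality square at $\beta$.
\end{rex}

\begin{lem}\label{lem:compose}
Let $\theta\co F\Rightarrow G$ and $\theta'\co G\Rightarrow K$ have parameters $\vec x$ and $\vec y$. There is a unique multicell $\theta'*\theta$ such that
\begin{equation}\label{eq:star}
(\theta'*\theta)(\beta'\cdot\beta)=\theta'(\beta')\cdot\theta(\beta),
\end{equation}
and it is a transformation $F\Rightarrow K$ with parameters $\vec y\circ\vec x$. The operation $*$ is associative, has the functors as units, and commutes with substitution in the parameters.
\end{lem}

\begin{proof}
Let $i\le j\le k$ be the types of $F,G,K$. As $J$ has at most two elements, $i=j$ or $j=k$. So every element of $b_{ki}$ is a product of an element of $b_{kj}$ and one of $b_{ji}$, one factor being a unit. This gives uniqueness. If $i=j$, put $\theta'*\theta=\theta'\cdot\theta(e)$. Then
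\[
(\theta'*\theta)(\beta'\cdot\beta)=\theta'(\beta'\cdot\beta)\cdot\theta(e)=\theta'(\beta')\cdot G(\beta)\cdot\theta(e)=\theta'(\beta')\cdot\theta(\beta).
\]
If $j=k$, the mirror calculation applies to $\theta'(e)\cdot\theta$.

The other claims can be tested on products. For $\beta''\in b_{kk}$ we have
\[
(\theta'*\theta)(\beta''\cdot\beta'\cdot\beta)=\theta'(\beta''\cdot\beta')\cdot\theta(\beta)=K(\beta'')\cdot(\theta'*\theta)(\beta'\cdot\beta).
\]
This is the first equation of~\eqref{eq:transformation}, and the second is symmetric. Both bracketings of $\theta''*\theta'*\theta$ send $\beta''\cdot\beta'\cdot\beta$ to $\theta''(\beta'')\cdot\theta'(\beta')\cdot\theta(\beta)$. The unit laws $G*\theta=\theta=\theta*F$ restate~\eqref{eq:transformation}. Compatibility with substitution follows from~\eqref{eq:subst}.
\end{proof}

\begin{lem}\label{lem:classify}
There are objects $H_i$ and horizontal maps $h_{ji}\co H_i\tor H_j$, with bijections compatible with substitution, between:
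\begin{enumerate}[(i)]
\item arrows $\vec A\to H_i$, and functors of type $i$ with parameters $\vec A$;
\item multicells $\vec x\to h_{ji}$ with boundary $(f,g)$, and transformations $F\Rightarrow G$ with parameters $\vec x$, where $F$ and $G$ are the functors classified by $f$ and $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For horizontal maps $y$ and $z$, closedness, the invertibility of $\upsilon$ and $\iota$, and (IV) give bijections
\[
\C_1(\id_{\vec A},y;z)\cong\C_1(\id_{\vec A};\langle y,z\rangle)\cong\C_1(\id_{A^1\bxt\dots\bxt A^n};\langle y,z\rangle)\cong\C_0(\vec A;T\langle y,z\rangle),
\]
compatible with substitution. So $T\langle b_{ii},c_{ii}\rangle$ classifies multicells $F\co\id_{\vec A},b_{ii}\to c_{ii}$. We impose the three equations~\eqref{eq:functor} in turn. By the Yoneda lemma, the two sides of each are induced by a parallel pair from the object constructed so far to, respectively,
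\[
\langle B_i,C_i\rangle,\qquad T\langle b_{ii}\circ b_{ii},c_{ii}\rangle,\qquad T\langle\id_{B_i},c_{ii}\rangle .
\]
At each stage we pass to the equaliser, using (III). The result is $H_i$.

(ii) The operation $F\mapsto\s F$ is induced by a map $\epsilon_i\co H_i\to\langle B_i,C_i\rangle$. For $y\co B_i\tor B_j$, let $R(y)\co H_i\tor H_j$ be the restriction of $\langle y,c_{ji}\rangle$ along $(\epsilon_i,\epsilon_j)$. Transposition commutes with $\s$ and $\tg$. So multicells $\vec x\to R(y)$ with boundary $(f,g)$ correspond to multicells $\vec x,y\to c_{ji}$ with boundary $(\s F,\s G)$. By the Yoneda lemma, the equations~\eqref{eq:transformation} are given by two parallel pairs
\[
R(b_{ji})\rightrightarrows R(b_{jj}\circ b_{ji}),\qquad R(b_{ji})\rightrightarrows R(b_{ji}\circ b_{ii}).
\]
These cells are globular, since the operations they induce leave $F$ and $G$ unchanged. Let $h_{ji}$ be the joint equaliser of the two pairs in $\C[H_i,H_j]$. It exists by (VII), and is also their joint equaliser in $\C_1$.
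\end{proof}

\subsection{Closure of $\M_J$}

\begin{prop}\label{prop:closed}
The multicategory $\M_J$ is closed. The multifunctors $\s,\tg\co\M_1\to\M_0$ strictly preserve internal homs and evaluations.
\end{prop}

\begin{proof}
Let $\mu\co h_{kj}\circ h_{ji}\to h_{ki}$ classify the $*$-composite of the universal transformations. Let $\eta\co\id_{H_i}\to h_{ii}$ classify the universal functor, seen as a transformation. These cells are globular by Lemma~\ref{lem:classify}(ii). Since $*$ commutes with substitution, products of elements of $h$ classify $*$-composites, and $e_f$ classifies the functor corresponding to $f$. So $h$ is a $J$-monad, by Lemma~\ref{lem:compose}.

A multimap $\vec a\to h$ is now a family of functors $F_i$ with parameters $\vec A_i$, and of transformations $\phi_{ji}\co F_i\Rightarrow F_j$ with parameters $\vec a_{ji}$, such that $\phi_{ki}(\vec\mu,1)=\phi_{kj}*\phi_{ji}$ and $\phi_{ii}(\vec\eta,1)=F_i$. By~\eqref{eq:star}, these conditions read
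\begin{equation}\label{eq:transpose}
\phi(\vec\alpha'\cdot\vec\alpha,\beta'\cdot\beta)=\phi(\vec\alpha',\beta')\cdot\phi(\vec\alpha,\beta),\qquad\phi_{ii}(\vec e,\beta)=F_i(\beta).
\end{equation}
As $F_i(e)=e$, the family $\phi$ is a multimap $\vec a,b\to c$, and it determines the $F_i$.

Conversely, let $\phi\co\vec a,b\to c$ be a multimap, and define $F_i$ by the second equation of~\eqref{eq:transpose}. Then $\s F_i=\tg F_i$ and $F_i(e)=e$. Putting $\vec\alpha'=\vec\alpha=\vec e$ in the first equation shows that $F_i$ is a functor. Putting only $\vec\alpha'=\vec e$, or only $\vec\alpha=\vec e$, gives the two equations~\eqref{eq:transformation} for $\phi_{ji}$.

We thus have bijections $\M_J(\vec a;h)\cong\M_J(\vec a,b;c)$ compatible with substitution, so $h=[b,c]$. The monad $h_{ii}$ and its evaluation were built from $b_{ii}$ and $c_{ii}$ alone. Making the same choices for both posets $J$ gives the last claim.
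\end{proof}

\subsection{Representability of $\M_0$}
The next lemma lets us check universal properties over a fixed base. Its unary case is well known~\cite{Shu,FGK}.

\begin{lem}\label{lem:restrict}\leavevmode
\begin{enumerate}[(i)]
\item Let $c$ be a monad on $C$ and let $f\co A\to C$. The restriction $c^*=(f,f)^*c$ is a monad in such a way that the cartesian cell $\kappa\co c^*\to c$ is a monad map. For each $w\co\vec A\to A$, composition with $\kappa$ is a bijection from multimaps $\vec a\to c^*$ over $w$ to multimaps $\vec a\to c$ over $fw$.
\item Let $r\co c\tor d$ be a bimodule, and let $\phi\co a\to c$ and $\psi\co b\to d$ be monad maps. The restriction $r^*$ along their vertical maps is a bimodule $a\tor b$ in such a way that the cartesian cell $\kappa\co r^*\to r$ is a bimodule map over $(\phi,\psi)$. For monad multimaps $u$ and $v$ into $a$ and $b$, composition with $\kappa$ is a bijection from multimaps into $r^*$ over $(u,v)$ to multimaps into $r$ over $(\phi u,\psi v)$.
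\end{enumerate}
\end{lem}

\begin{proof}
Define the structure cells by factoring through $\kappa$ the cells $\kappa\cdot\kappa$ and $e_f$ in (i), and the cells $\psi\cdot\kappa$ and $\kappa\cdot\phi$ in (ii). Then $\kappa$ preserves products and units. Since $\kappa$ is cartesian, composition with it is bijective on multicells with a prescribed boundary. Hence each axiom for a monad, a bimodule or a multimap holds in the restriction if and only if it holds after composing with $\kappa$.
\end{proof}

\begin{prop}\label{prop:monad-tensor}
Every list of monads $\vec a$ has a pre-universal multimap, lying over the universal arrow $w\co\vec A\to A=A^1\bxt\dots\bxt A^n$.
\end{prop}

\begin{proof}
For $c\in\Mnd_A(\C)$, let $P(c)$ be the set of multimaps $\vec a\to c$ over $w$. It is the subset of $\C[A,A](\bxt_l\,a^l,c)$ defined by the two equations~\eqref{eq:multimap}. Their sides are natural in $c$, with values in
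\[
\C[A,A]\bigl(\bxt_l\,(a^l\circ a^l),c\bigr)\qquad\text{and}\qquad\C[A,A]\bigl(\bxt_l\,\id_{A^l},c\bigr).
\]
By (V), these three functors of $c$ are represented by free monads. So the equations are given by two parallel pairs into the free monad on $\bxt_l\,a^l$. Coequalising one and then the other, by (VI), we obtain $u\co\vec a\to a$ representing $P$.

Now let $c$ be any monad. Each multimap $\vec a\to c$ lies over $fw$ for a unique $f\co A\to C$. By Lemma~\ref{lem:restrict}(i), those over $fw$ correspond to elements of $P(c^*)\cong\Mnd_A(\C)(a,c^*)$, and so to monad maps $a\to c$ over $f$. This bijection is composition with $u$.
\end{proof}

\begin{thm}\label{thm:monads}
Let $\C$ be a symmetric normal oplax monoidal closed double category satisfying \textup{(I)} and \textup{(III)--(VII)}. Then $\Mnd(\C)$ is symmetric monoidal closed. Its tensor product is the commuting tensor product, and its unit is $\Delta_I$.
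\end{thm}

\begin{proof}
By Proposition~\ref{prop:closed}, the multicategory $\M_0$ is closed, so the multimaps of Proposition~\ref{prop:monad-tensor} are universal. By (H1), $\Mnd(\C)$ is symmetric monoidal closed. Proposition~\ref{prop:comparison} identifies the tensor product. Finally, by~\eqref{eq:multimap}, the nullary multimaps into $c$ are the units $e_f$ for $f\co I\to C$. These correspond to monad maps $\Delta_I\to c$, so we may choose $\Delta_I$ as the unit.
\end{proof}

\section{The commuting tensor product of bimodules}\label{sec:bimodules}

We now add Assumption (VIII). Since $\M_1$ is already known to be closed, it remains to find pre-universal multimaps and to compose multimaps horizontally.

\subsection{Representability of $\M_1$}

\begin{prop}\label{prop:bimodule-tensor}
Let $p^l\co a^l\tor b^l$ be a list of bimodules, and let $u\co\vec a\to a$ and $v\co\vec b\to b$ be the chosen universal multimaps of monads. There is a universal multimap out of $\vec p$ lying over $(u,v)$.
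\end{prop}

\begin{proof}
For $r\in\Bim[a,b]$, let $P(r)$ be the set of multimaps $\vec p\to r$ over $(u,v)$. By~\eqref{eq:equivariance}, it is the equaliser of two maps
\[
\C[A,B]\bigl(\bxt_l\,p^l,r\bigr)\rightrightarrows\C[A,B]\bigl(\bxt_l\,(b^l\circ p^l\circ a^l),r\bigr),
\]
natural in $r$. Substituting units for $\vec\alpha$ and $\vec\beta$ is a common retraction of them. Now $\Bim[a,b]$ is the category of algebras for the monad $b\circ(-)\circ a$ on $\C[A,B]$. So the two functors of $r$ are represented by free algebras, and the two maps by a reflexive pair. By (VIII) this monad preserves reflexive coequalisers, so the pair has a coequaliser, which represents $P$.

A multimap from $\vec p$ to an arbitrary bimodule lies over $(\phi u,\psi v)$ for unique monad maps $\phi$ and $\psi$. As in Proposition~\ref{prop:monad-tensor}, Lemma~\ref{lem:restrict}(ii) then shows that the representing multimap is pre-universal. It is universal because $\M_1$ is closed.
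\end{proof}

\subsection{The symmetric oplax monoidal structure on $\Bim$}
For composable elements $\pi\in p$ and $\chi\in q$, write $\chi\cdot\pi=\pr(\chi\circ\pi)\in q\bullet p$. By the construction of $q\bullet p$, this product is associative with the actions on the left, in the middle and on the right. The associativity constraint of $\Bim$ sends $(\omega\cdot\chi)\cdot\pi$ to $\omega\cdot(\chi\cdot\pi)$, and its unit constraints evaluate a product by the action.

By (VIII), the cell $\pr$ and its whiskerings by horizontal maps are coequalisers, and hence epimorphisms in $\C_1$. Tensor products of epimorphisms in $\C_1$ are epimorphisms, by closedness. Therefore \emph{in proving an equation of multicells, a variable in a composite bimodule may be taken to be a product}.

\begin{lem}\label{lem:bullet}
Horizontal composition and identities in $\Bim$ extend to multifunctors $\M_1\times_{\M_0}\M_1\to\M_1$ and $\M_0\to\M_1$, with the usual sources and targets. The associativity and unit constraints of $\Bim$ are multinatural.
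\end{lem}

\begin{proof}
A monad multimap $\phi$ is a multimap over $(\phi,\phi)$ between identity bimodules. This defines the second multifunctor.

For the first, let $\theta\co\vec p\to p'$ lie over $(\phi,\psi)$ and let $\theta'\co\vec q\to q'$ lie over $(\psi,\psi')$. The multicell $\Theta=\pr(\theta'\circ\theta)$ satisfies
\[
\Theta\bigl((\vec\chi\cdot\vec\beta)\circ\vec\pi\bigr)=\theta'(\vec\chi)\cdot\psi(\vec\beta)\cdot\theta(\vec\pi)=\Theta\bigl(\vec\chi\circ(\vec\beta\cdot\vec\pi)\bigr).
\]
Taking all but one entry of $\vec\beta$ to be units, we see that $\Theta$ coequalises the pair~\eqref{eq:composite} in each input. By closedness, $\bxt$ preserves coequalisers in each variable. So there is a unique multicell $\theta'\bullet\theta\co\vec q\bullet\vec p\to q'\bullet p'$ with
\begin{equation}\label{eq:bullet}
(\theta'\bullet\theta)(\vec\chi\cdot\vec\pi)=\theta'(\vec\chi)\cdot\theta(\vec\pi).
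\end{equation}
In the unary case this is the composition of cells in $\Bim$.

We check the remaining claims on products. First, $\theta'\bullet\theta$ is a multimap over $(\phi,\psi')$, since
\[
(\theta'\bullet\theta)(\vec\gamma\cdot\vec\chi\cdot\vec\pi\cdot\vec\alpha)=\theta'(\vec\gamma\cdot\vec\chi)\cdot\theta(\vec\pi\cdot\vec\alpha)=\psi'(\vec\gamma)\cdot(\theta'\bullet\theta)(\vec\chi\cdot\vec\pi)\cdot\phi(\vec\alpha).
\]
Secondly, $(\theta'\bullet\theta)(\vec\kappa'\bullet\vec\kappa)$ satisfies the equation~\eqref{eq:bullet} that defines $\theta'(\vec\kappa')\bullet\theta(\vec\kappa)$. The same reasoning applies to identities and permutations, so $\bullet$ is a multifunctor. Thirdly, both sides of the multinaturality equation for the associativity constraint send $(\vec\omega\cdot\vec\chi)\cdot\vec\pi$ to $\theta''(\vec\omega)\cdot(\theta'(\vec\chi)\cdot\theta(\vec\pi))$. Finally, multinaturality of the unit constraints is the pair of equations
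\[
\theta(\vec\beta\cdot\vec\pi)=\psi(\vec\beta)\cdot\theta(\vec\pi),\qquad\theta(\vec\pi\cdot\vec\alpha)=\theta(\vec\pi)\cdot\phi(\vec\alpha),
\]
which hold because $\theta$ is a multimap.
\end{proof}

\begin{thm}\label{thm:bimodules}
Let $\C$ be a symmetric normal oplax monoidal closed double category satisfying \textup{(I)} and \textup{(III)--(VIII)}. Then $\Bim$ is a symmetric oplax monoidal closed double category. On monads and on bimodules, its tensor product is the commuting tensor product.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:monads}, Proposition~\ref{prop:bimodule-tensor} and (H1), the multicategories $\M_0$ and $\M_1$ come from symmetric monoidal structures on $\Bim_0$ and $\Bim_1$. The multifunctors $\s$ and $\tg$ preserve the chosen universal arrows, so they are strict. By Lemma~\ref{lem:bullet}, we may apply Lemma~\ref{lem:oplax} to $\Bim$, which gives the symmetric oplax monoidal structure. It is closed by Proposition~\ref{prop:closed}, and Proposition~\ref{prop:comparison} identifies its tensor product.
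\end{proof}

\begin{rmk}
Write $\pi_1\otimes\pi_2$ for the value of a universal binary multimap on $(\pi_1,\pi_2)$. By~\eqref{eq:bullet}, the interchange cell of $\Bim$ is determined by
\[
(\chi_1\cdot\pi_1)\otimes(\chi_2\cdot\pi_2)\longmapsto(\chi_1\otimes\chi_2)\cdot(\pi_1\otimes\pi_2).
\]
As in~\cite{GGV}, we do not assert that $\Bim$ is normal.
\end{rmk}

\begin{rmk}
It is observed in~\cite{GGV} that the cells $\upsilon,\iota,\delta$ of $\Bim$ are invertible. This is not part of the theorem, but can be seen as follows. The case of $\delta$ follows from that of $\iota$ by a unit axiom. For $\upsilon$ and $\iota$, we must show that a chosen universal $u\co\vec a\to a$ stays pre-universal as a multimap of identity bimodules.

Evaluating at units, a multimap $\vec a\to r$ over $(\phi u,\psi u)$ amounts to a cell $\zeta\co\id_A\to r$, with the boundary given by $\phi$ and $\psi$, such that $\psi(\gamma)\cdot\zeta=\zeta\cdot\phi(\gamma)$ for $\gamma=u$. A bimodule map $a\to r$ over $(\phi,\psi)$ amounts to such a cell with $\gamma=1_a$. The elements $\gamma$ satisfying this equation include the units and are closed under products. So the equaliser of its two sides, formed in $\C[A,A]$ after restricting $r$, is a submonad of $a$. If $u$ factors through this submonad, the inclusion splits by universality and is therefore invertible. Hence the two conditions on $\zeta$ agree.
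\end{rmk}

\section{Applications}\label{sec:applications}

Assumptions (I)--(VIII) are verified in~\cite[\S6]{GGV} for enriched matrices and for categorical symmetric sequences. This leads there to the tensor product of enriched profunctors, and to the Boardman--Vogt tensor product of bimodules between symmetric multicategories. We do not repeat those verifications. Since our hypotheses are among theirs, Theorems~\ref{thm:monads} and~\ref{thm:bimodules} can be used in the same way. In particular, Theorem~\ref{thm:bimodules} supplies the closedness asserted in~\cite[\S6.2]{GGV} for bimodules between symmetric substitutes, which is not part of the general theorem proved there.

\end{document}
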